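# A level-set proof of the interpolation theorem for large BMO spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde-Alonso, Mei and Parcet proved that the BMO space built from an admissible pair of partitions interpolates with the $L_p$ scale. The difficulty is an $L_p$ inequality for two conditional expectations, previously obtained from spectral gap estimates. We derive it from one application of Cauchy–Schwarz to sets, followed by integration over level sets. The argument is the same for finite and infinite measures and for every $1\le p<\infty$, and it gives a constant of optimal order in $p$.

## 1. The theorem

Let $(\Omega,\Sigma,\mu)$ be a $\sigma$-finite measure space. We work modulo null sets. For $j=a,b$, let $\Pi_j$ be a countable partition of $\Omega$ into sets of finite positive measure, called atoms. Let $\Sigma_j$ be the $\sigma$-algebra it generates and $E_j$ the conditional expectation onto $\Sigma_j$. If $\mu(\Omega)<\infty$, fix atoms $A_0\in\Pi_a$ and $B_0\in\Pi_b$. Otherwise put $A_0=B_0=\emptyset$. Write
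$$R_A=\{B\in\Pi_b:\mu(A\cap B)>0\},\qquad R_B=\{A\in\Pi_a:\mu(A\cap B)>0\}.$$

Following [CMP], the pair $(\Sigma_a,\Sigma_b)$ is an *admissible covering* if $\Sigma_a\cap\Sigma_b$ is trivial and, after possibly exchanging $a$ and $b$, there is $\rho\in(0,1)$ such that
$$\sum_{B\in R_A}|R_B|\,\frac{\mu(A\cap B)^2}{\mu(A)\mu(B)}\le\rho^2\qquad\text{for all }A\in\Pi_a\setminus\{A_0\}.\tag{1}$$

Let $L^1_{\rm loc}$ be the space of functions that are integrable on every atom. For such functions put
$$\|f\|_{L_p^\circ}=\inf_{\kappa\in\mathbb C}\|f-\kappa\|_p,\qquad D_p(f)=\max_{j=a,b}\|f-E_jf\|_p .$$
Thus $L_p^\circ=(L_p+\mathbb C)/\mathbb C$, which is just $L_p$ when $\mu(\Omega)=\infty$ and $p<\infty$. We say that $f$ *vanishes at infinity* if $\mu\{|f|>t\}<\infty$ for all $t>0$. This is automatic if $\mu(\Omega)<\infty$, or if $f\in L_r$ for some $r<\infty$.

For $j=a,b$, take any filtration $(\Sigma_{j,k})_{k\ge1}$ that generates $\Sigma$ and has $\Sigma_{j,1}=\Sigma_j$. Denote its conditional expectations by $E_{j,k}$, put $E_{j,0}=0$, and define
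$$\|f\|_{\mathrm{BMO}_j}=\sup_{k\ge1}\big\|E_{j,k}|f-E_{j,k-1}f|^2\big\|_\infty^{1/2},\qquad
\|f\|_{\mathrm{BMO}_{ab}}=\max_{j=a,b}\|f-E_jf\|_{\mathrm{BMO}_j}.$$
The space $\mathrm{BMO}_{ab}$ consists of all $f\in L^1_{\rm loc}$ for which the last quantity is finite, modulo constants.

The $\mathrm{BMO}_{ab}$ norm controls the mean oscillation on each atom. Since $\Sigma_a\cap\Sigma_b$ is trivial, any two atoms are joined by a finite chain of overlapping atoms. Hence $\mathrm{BMO}_{ab}$ embeds continuously in $L^1_{\rm loc}/\mathbb C$, and it is complete by Fatou's lemma. So $(\mathrm{BMO}_{ab},L_1^\circ)$ is a Banach couple.

**Theorem.** *Let $(\Sigma_a,\Sigma_b)$ be an admissible covering.*

**(a)** *If $1\le p<\infty$ and $f\in L^1_{\rm loc}$ vanishes at infinity, then*
$$\tfrac12\,D_p(f)\le\|f\|_{L_p^\circ}\le\frac{3p}{1-\rho}\,D_p(f).$$
*It is not assumed that $f\in L_p$.*

**(b)** *For any two filtrations as above and every $1<q<\infty$,*
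$$[\mathrm{BMO}_{ab},L_1^\circ]_{1/q}=L_q^\circ ,$$
*with equivalence constants depending only on $q$ and $\rho$.*

Theorem A of [CMP] consists of (b) and of (a) for $2\le p<\infty$. There the norm equivalence is proved for $f\in L_p$ and is phrased as an isomorphism between $L_p^\circ$ and $\{f:D_p(f)<\infty\}/\mathbb C$. For finite measures, (a) gives exactly this isomorphism, including surjectivity. For infinite measures a condition at infinity must be understood, since otherwise the natural map need not be onto (Example 2 below). Part (b) imposes no such condition on $\mathrm{BMO}_{ab}$.

## 2. Earlier proofs and what is new

The proof in [CMP, §2] reduces (a) to a strict contraction estimate for $E_aE_b$ or $E_bE_a$ on mean-zero functions in $L_p$. It proves an $L_2$ estimate for functions vanishing on the distinguished atom and transfers it to mean-zero functions. For $p>2$ it merges atoms by an inductive "mass absorption" argument, and then uses a dichotomy for the $p/2$-th power of the function. Infinite measures are treated separately, and $q<2$ is reached by reiteration.

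Conde-Alonso, Parcet and Ricard [CPR] later proved that an $L_2$ spectral gap implies an $L_p$ spectral gap, $1<p<\infty$, for every Markov map on a possibly noncommutative probability space. They applied this to pairs of subalgebras. Combined with the $L_2$ estimate of [CMP], it gives the norm equivalence for finite measures and $1<p<\infty$. For this purpose one can also use the standard fact that an $L_2$ gap gives exponential decay of the powers in $L_p$, by Riesz–Thorin; see for instance [R, Proposition 3.17].

Each of these routes establishes a gap in $L_2$, transfers it to $L_p$, and converts it into the norm equivalence. The proof below needs no gap and no transfer between exponents. It uses only Cauchy–Schwarz, the layer-cake formula and the triangle inequality. It also yields the following.

- **The endpoint $p=1$.** The introduction of [CMP] states without proof that the equivalence fails at $p=1$. It holds for every admissible covering, although there may be no spectral gap in $L_1$ (Example 1).
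- **A constant of optimal order $p$**, valid also for functions with values in any Banach space.
- **A necessary and sufficient condition** for the norm equivalence, namely inequality (2) below.

Passing from sets to functions through level sets is the classical device behind Cheeger's inequality [C, LS]. Carbonaro, Mauceri and Meda [CMM] used isoperimetry for BMO interpolation on metric spaces. A special case of (2), in which $T$ is the union of all atoms meeting $S$, appears with the same Cauchy–Schwarz argument in [CMP, Remark 3.3(iii)], as a geometric comment that is not used in the proof. Our observation is that the inequality for arbitrary $T$ proves (a) at once, by comparing the minimum and the maximum of $|E_af|$ and $|E_bf|$.

As in [CMP], the passage from (a) to (b) uses the classical theorem of Janson and Jones [JJ] for a *single* filtration. We need only the inclusion
$$\|g\|_q\le C_q\,\|g\|_{[\mathrm{BMO}_j,L_1]_{1/q}}\qquad(1<q<\infty),\tag{JJ}$$
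where $C_q$ depends only on $q$. It involves neither the second partition nor admissibility. For completeness, the appendix gives a short proof.

## 3. The proof

**Lemma.** *If $S\in\Sigma_a$ is disjoint from $A_0$ and $T\in\Sigma_b$, then*
$$\mu(S\cap T)\le\rho\,\mu(S\cup T).\tag{2}$$

*Proof.* The sums below run over the pairs $(A,B)\in\Pi_a\times\Pi_b$ with $A\subset S$, $B\subset T$ and $\mu(A\cap B)>0$. For these pairs $|R_B|<\infty$ by (1), and each $B$ occurs at most $|R_B|$ times. By Cauchy–Schwarz and (1),
$$\mu(S\cap T)^2=\Big(\sum\mu(A\cap B)\Big)^2\le\Big(\sum|R_B|\frac{\mu(A\cap B)^2}{\mu(B)}\Big)\Big(\sum\frac{\mu(B)}{|R_B|}\Big)\le\rho^2\mu(S)\,\mu(T).$$
Both $\mu(S)$ and $\mu(T)$ are at most $\mu(S\cup T)$. ∎

**Proof of (a).** The left inequality holds because $I-E_j$ kills constants and has norm at most $2$ on $L_p$.

For the right inequality, assume $D_p(f)<\infty$. If $\mu(\Omega)<\infty$, subtract from $f$ its average over $A_0$. Then, in all cases, $E_af=0$ on $A_0$. Let $\phi_n(t)=\min\{(t-\frac1n)_+,\,n\}$ and put
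$$u=\phi_n(|E_af|),\qquad v=\phi_n(|E_bf|),\qquad m=\min(u,v),\qquad M=\max(u,v).$$
The truncation serves only to ensure that $M\in L_p$. Indeed, $M$ is bounded, and the sets $\{|E_jf|>\frac1n\}$ have finite measure because $|E_jf|\le|f|+|f-E_jf|$.

For $t>0$, the Lemma with $S=\{u>t\}$ and $T=\{v>t\}$ says that
$$\mu\{m>t\}\le\rho\,\mu\{M>t\}.$$
Integrating against $pt^{p-1}dt$ gives $\|m\|_p\le\rho^{1/p}\|M\|_p$. Since $\phi_n$ is $1$-Lipschitz, $M-m=|u-v|\le|E_af-E_bf|$. Therefore
$$(1-\rho^{1/p})\|M\|_p\le\|M\|_p-\|m\|_p\le\|E_af-E_bf\|_p\le2D_p(f).$$
Now $u\le M$, and $u$ increases to $|E_af|$ as $n\to\infty$. Also $1-\rho^{1/p}\ge(1-\rho)/p$ by concavity. Hence
$$\|f\|_p\le\|f-E_af\|_p+\|E_af\|_p\le\Big(1+\frac{2p}{1-\rho}\Big)D_p(f)\le\frac{3p}{1-\rho}D_p(f).\qquad∎$$

**Proof of (b).** Let $X=[\mathrm{BMO}_{ab},L_1^\circ]_{1/q}$. The quotient map by constants sends $L_\infty$ to $\mathrm{BMO}_{ab}$ and $L_1$ to $L_1^\circ$, with norms at most $2$. Since $[L_\infty,L_1]_{1/q}=L_q$, we get $L_q^\circ\subset X$ and $\|f\|_X\le2\|f\|_{L_q^\circ}$.

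Conversely, $I-E_j$ sends $\mathrm{BMO}_{ab}$ to $\mathrm{BMO}_j$ and $L_1^\circ$ to $L_1$, with norms at most $2$. Interpolation and (JJ) give $D_q(f)\le2C_q\|f\|_X$. An element of $\mathrm{BMO}_{ab}\cap L_1^\circ$ has an integrable representative $f$, which vanishes at infinity. So (a) applies and gives
$$\|f\|_{L_q^\circ}\le\frac{6qC_q}{1-\rho}\,\|f\|_X .$$
This intersection is dense in $X$ [BL, Theorem 4.2.2], and $L_q^\circ$ is complete and continuously included in $X$. Hence $X=L_q^\circ$, and the estimate holds on all of $X$. ∎

This completes the proof of the Theorem.

## 4. Complements

**Vector-valued functions.** The proof of (a) is unchanged if $f$ takes values in a Banach space $Y$, with Bochner integrals and with $|\cdot|$ read as the norm of $Y$. Taking for $Y$ a noncommutative space $L_p(\mathcal M)$ gives the operator-valued norm equivalence of [CMP, Theorem 5.1], with no use of operator convexity.

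**Condition (2) is also necessary.** The proof of (a) used admissibility only through (2). Conversely, suppose two partitions satisfy $\|f\|_{L_p^\circ}\le C D_p(f)$ for some $p\in[1,\infty)$ and all $f\in L_p$. Let $S,T$ be as in the Lemma. We may assume $\mu(S\cup T)<\infty$. Then
$$D_p(1_S)=\|(I-E_b)(1_S-1_T)\|_p\le2\mu(S\triangle T)^{1/p}.$$
Put $\delta=\mu(A_0)/\mu(\Omega)$ if $\mu$ is finite, and $\delta=1$ otherwise. For every constant $\kappa$,
$$\|1_S-\kappa\|_p^p\ge2^{-p}\min\{\mu(S),\mu(\Omega\setminus S)\}\ge2^{-p}\delta\,\mu(S).$$
Thus $\mu(S\cap T)\le K\mu(S\triangle T)$ with $K=(4C)^p/\delta$. This is (2) with $\rho=K/(K+1)$. In particular, the norm equivalence holds for one $p\in[1,\infty)$ if and only if it holds for all of them.

**Example 1: the order $p$ is optimal.** Let $\Omega=\{0,1,2,\dots\}$ with $\mu\{n\}=4^{-n}$. Take
$$\Pi_a=\{\{0,1\},\{2,3\},\dots\},\qquad\Pi_b=\{\{0\},\{1,2\},\{3,4\},\dots\},\qquad A_0=\{0,1\}.$$
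Each sum in (1) has two terms, both equal to $8/25$. So the covering is admissible with $\rho=4/5$.

For $f(n)=n$ we have $|f-E_jf|\le1$, hence $D_p(f)\le4/3$. Let $N=\lceil p\rceil$. For any $\kappa$, we have $|f-\kappa|\ge N/2$ at one of the points $0$ and $N$. Therefore
$$\|f\|_{L_p^\circ}\ge\tfrac N2\,4^{-N/p}\ge p/32 .$$
So the constant in (a) must grow linearly in $p$, and (a) fails for $p=\infty$.

In this example no power of $E_aE_b$ or $E_bE_a$ is a strict contraction on mean-zero functions in $L_1$. Indeed, a fixed power sends $1_{\{0\}}$ and $4^N1_{\{N\}}$ to disjointly supported functions when $N$ is large, so it preserves the $L_1$ norm of their difference.

**Example 2: a condition at infinity is needed.** Let $\Omega=\mathbb Z$ with $\mu\{n\}=4^{|n|}$. Let $\Pi_a$ consist of the pairs $\{2k,2k+1\}$ and $\Pi_b$ of the pairs $\{2k-1,2k\}$. Each sum in (1) has two terms, both at most $8/25$, so the covering is admissible. For $f=1_{\{n\ge0\}}$ we have $f=E_af$, and $f-E_bf$ is supported on $\{-1,0\}$. Hence $D_p(f)<\infty$. But for $p<\infty$ there is no constant $\kappa$ with $f-\kappa\in L_p$.

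## Appendix. A proof of the one-filtration estimate (JJ)

The argument combines classical ideas: the sharp function and its linearization [FS], a stopping time as in [G], and a bootstrap as in Wolff's theorem [W].

Drop the index $j$, and let $r'$ denote the exponent conjugate to $r$. Put
$$g^*=\sup_{k\ge1}|E_kg|,\qquad g^\#=\sup_{k\ge1}E_k|g-E_{k-1}g|.$$
Then $\|g^\#\|_\infty\le\|g\|_{\rm BMO}$. Doob's inequality $\|g^*\|_r\le r'\|g\|_r$ gives $\|g^\#\|_r\le2r'\|g\|_r$ for $1<r<\infty$.

**Step 1.** *If $1<r<\infty$ and $g\in L_r$, then $\|g\|_r\le er\|g^\#\|_r$.*

For $t>0$ let $\tau=\inf\{k\ge1:|E_kg|>t\}$. On $\{\tau=\infty\}$ we have $|g|\le t$ by martingale convergence. On the $\Sigma_k$-measurable set $\{\tau=k\}$ we have $(|g|-t)_+\le|g-E_{k-1}g|$. Summing over $k$,
$$\int(|g|-t)_+\,d\mu\le\int_{\{g^*>t\}}g^\#\,d\mu .$$
Integrate against $r(r-1)t^{r-2}dt$, and apply the inequalities of Hölder and Doob:
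$$\|g\|_r^r\le r\int g^\#(g^*)^{r-1}d\mu\le r\,(r')^{r-1}\|g^\#\|_r\|g\|_r^{r-1}.$$
The claim follows because $(r')^{r-1}\le e$.

**Step 2.** Let $\theta=1/q$. Consider a finite sum $F(z)=\sum_l\varphi_l(z)x_l$, where $x_l\in\mathrm{BMO}\cap L_1$ and the scalar functions $\varphi_l$ are bounded and continuous on $0\le\operatorname{Re}z\le1$ and analytic inside. Suppose that $\|F(it)\|_{\rm BMO}\le1$ and $\|F(1+it)\|_1\le1$ for all real $t$. By the density of finite sums in the space defining the complex method [BL, Lemma 4.2.3], it suffices to prove
$$\|F(\theta)\|_q\le C_q:=8e^2q^2q'.$$

We use the three-lines lemma for $L_p$ norms [BL, Theorem 5.1.1]: if $H$ is such a finite sum with coefficients in $L_1\cap L_\infty$, then
$$N_H(s)=\sup_{t\in\mathbb R}\|H(s+it)\|_{1/s}$$
is finite and log-convex on $[0,1]$.

Fix $n$ and let $G=E_nF$. Its coefficients lie in $L_1\cap L_\infty$, since $|E_kx-E_{k-1}x|\le\|x\|_{\rm BMO}$ for each $k$. In $G(z)^\#$ only the indices $k\le n$ contribute, and $G(z)^\#\le F(z)^\#$ by the conditional Jensen inequality.

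Fix $w$ with $\operatorname{Re}w=\theta/2$. Partition $\Omega$ into measurable sets $U_1,\dots,U_n$ so that on $U_k$ the maximum defining $G(w)^\#$ is attained at $k$. Choose unimodular functions $\varepsilon_k$ with $\varepsilon_k\,(G(w)-E_{k-1}G(w))\ge0$. The linear operator
$$Lg=\sum_{k=1}^n1_{U_k}E_k\big(\varepsilon_k\,(g-E_{k-1}g)\big)$$
preserves $L_1\cap L_\infty$, and satisfies $|Lg|\le g^\#$ and $LG(w)=G(w)^\#$. Hence $N_{LG}(0)\le1$ and $N_{LG}(\theta)\le2q'N_G(\theta)$. By Step 1 and log-convexity,
$$\|G(w)\|_{2q}\le2eq\,\|LG(w)\|_{2q}\le2eq\,\big(N_{LG}(0)N_{LG}(\theta)\big)^{1/2}\le\big(C_qN_G(\theta)\big)^{1/2}.$$
Take the supremum over $w$ and use log-convexity again:
$$N_G(\theta)\le\max\{N_G(\theta/2),N_G(1)\}\le\max\big\{(C_qN_G(\theta))^{1/2},\,1\big\}.$$
Since $N_G(\theta)$ is finite, it follows that $\|E_nF(\theta)\|_q\le N_G(\theta)\le C_q$. Let $n\to\infty$ and apply Fatou's lemma. ∎
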